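\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}

\titleformat{\section}[block]{\scshape\filcenter\Large}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\bfseries\filcenter\large}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection.}{.5em}{}[.]

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\renewcommand{\labelenumi}{\textup{\textbf{(\roman{enumi})}}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\word}[1]{\underline{#1}}
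\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pres}[2]{\big\langle\, #1 \;\big\vert\; #2 \,\big\rangle}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\FDT}{FDT}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\scshape Contracting presentations and\\[0.6ex]
polygraphic resolutions without termination}

\bigskip
\hrule height 1.5pt
\bigskip

\begin{minipage}{14cm}\small
\noindent\textbf{Abstract --}
Squier's polygraphic resolution of an associative algebra, like Anick's resolution, is built from a terminating and confluent presentation. We replace termination by a quantitative hypothesis, $\theta$-contraction, which allows rewriting to loop with small coefficients; termination is the case $\theta=0$. For $\theta<1/2$, the critical branchings still decide whether the reduced monomials form a basis. Below an explicit threshold, which depends only on the length of the relations, we obtain a polygraphic resolution generated in every dimension by Anick's chains. For quadratic presentations the threshold is~$1/3$, it yields Koszulness, and it is optimal. These results apply to algebras that have no finite convergent presentation. We also show that every free bimodule resolution that starts with a presentation comes from a polygraph.

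\smallskip
\noindent\textbf{M.S.C. 2020 --} 16E05, 16S37, 18N30, 68Q42.

\medskip
\end{minipage}
\end{center}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section*{Introduction}

\subsection*{An overview of termination in linear rewriting}

\subsubsection*{Resolutions from convergent presentations}

Bergman's diamond lemma obtains a linear basis of an algebra from a terminating system of oriented relations whose overlaps are confluent,~\cite{Bergman78}. Anick continued the analysis of overlaps in all dimensions: a Gröbner basis of an augmented algebra gives a free resolution generated by certain iterated overlaps, the \emph{chains},~\cite{Anick86}. In the quadratic case one recovers Priddy's criterion for Koszulness,~\cite{Priddy70}. Bimodule versions are due to Kobayashi and Sköldberg, \cite{Kobayashi05,Skoldberg06}, and to Chouhy and Solotar, who need neither an augmentation nor a monomial order,~\cite{ChouhySolotar15}.

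Guiraud, Hoffbeck and Malbos moved the question to higher-dimensional algebras. Their main theorem associates a polygraphic resolution $\Sq(X)$, generated by the higher critical branchings, to every reduced convergent left-monomial presentation~$X$ of an augmented algebra, \cite[Theorem~6.2.4]{GHM}. They deduce that a finite convergent presentation implies the finiteness condition $\FDT_\infty$, and that a quadratic one implies Koszulness. The construction has since been carried over to shuffle operads,~\cite{MalbosRen23}, and to operated algebras,~\cite{LiuMalbos25}. All these results assume termination, and they are proved by wellfounded induction.

\subsubsection*{Rewriting to the limit}

Infinite reductions are familiar for power series. Grauert's division theorem sums them in weighted $\ell^1$-norms,~\cite{Grauert72}. Chenavier studied confluence at the limit for adic topologies,~\cite{Chenavier20}, and Chenavier, Cluzeau and Musson-Leymarie recently obtained a diamond lemma and a Schreyer resolution for modules over commutative formal power series,~\cite{CCM26}. In these works the rules still follow an order on monomials, so that a monomial never reappears. Loops do occur in the commutative Gröbner bases of Chan and Maclagan, where a nonarchimedean valuation controls them,~\cite{ChanMaclagan19}. With real coefficients, the existence of limits is a poor substitute for termination: Faggian showed that Newman's lemma fails for almost surely terminating probabilistic systems,~\cite{Faggian22}.

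\subsubsection*{Perturbation of the relations}

One can also view a presentation as a deformation of the monomial presentation formed by its sources. Semicontinuity arguments, such as the Koszul deformation principle of \cite[Chapter~6]{PP05}, then control any finite number of degrees, on a neighbourhood that shrinks as this number grows. The homological perturbation lemma treats all degrees at once, but it takes the invertibility of some operators as a hypothesis, see~\cite{ChenLiuZhou24}. The difficulty is a real one, since a single algebraic family can display infinitely many Hilbert or Poincaré series, \cite{Anick85,FGL86}.

\subsection*{Polygraphic resolutions from contracting presentations}

\subsubsection*{Contracting presentations}

Let the ground field carry an absolute value. We say in~\ref{SSS:Contracting} that a presentation is \emph{$\theta$-contracting} if no rule goes up for some wellfounded preorder, and if the terms that fail to go down weigh at most~$\theta$ times as much as the source. The $0$-contracting presentations are exactly the terminating ones. A homogeneous presentation with finitely many generators is $\theta$-contracting as soon as each rule $u\to\sum\lambda_v v$ satisfies $\sum|\lambda_v|\leq\theta$. For instance,
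\begin{equation}
\label{E:Example}
\pres{x,y,x',y'}{xy\to\tfrac16(x^2+y^2),\ \ x'y\to 0,\ \ xy'\to 0}
\end{equation}
is $\frac13$-contracting. It does not terminate, because each of $x^2y$ and $xy^2$ occurs in the reduct of the other.

For $\theta<1$, the leftmost strategy defines a normal form map~$N$, which is computed by solving finite linear systems. We call the presentation \emph{$\theta$-convergent} if, in addition, the two sides of each critical branching have the same image under~$N$.

\begin{quote}
\textbf{Theorem~\ref{T:Basis}.}
\emph{For $\theta<1/2$, a reduced $\theta$-contracting presentation of an algebra~$A$ is $\theta$-convergent if, and only if, its reduced monomials form a basis of~$A$.}
\end{quote}

\subsubsection*{The polygraphic resolution}

For $m\geq1$, put
\[
\theta_m=\frac{1}{m^2}\Big(\frac{m}{m+2}\Big)^{m},
\qquad\text{so that}\qquad
\theta_1=\frac13,\quad \theta_2=\frac1{16},\quad \theta_m>\frac{1}{8m^2}.
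\]
Our main result is the following.

\begin{quote}
\textbf{Theorem~\ref{T:Main}.}
\emph{Let~$X$ be a reduced $\theta$-convergent presentation of an algebra~$A$. Assume that $\theta=0$, or that the sources of~$X$ have length at most $m+1$ and $\theta\leq\theta_m$. Then~$X$ extends to a polygraphic resolution of~$A$ whose $n$-cells are the $n$-chains of~$X$.}
\end{quote}

The case $\theta=0$ gives back the existence theorem of~\cite{GHM}, with no augmentation and on a subset of the cells of $\Sq(X)$. The new case is $\theta>0$, where the threshold depends neither on the dimension of the cells nor on the number of generators and relations. We follow Anick's inductive scheme, and we invert operators by a norm estimate, as in Grauert's division. The obstacle is that an error made in one dimension can be passed on undamped to all the following ones, so that the obvious estimates break down after finitely many dimensions. The key observation, Lemma~\ref{L:Key}, is that such an error is passed on undamped only by making a chain longer. A norm that discounts the length of every initial segment of a chain therefore gives bounds that are uniform in the dimension.

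If one accepts a larger resolution, the dependence on~$m$ disappears.

\begin{quote}
\textbf{Theorem~\ref{T:FDT}.}
\emph{An algebra with a finite reduced $\frac13$-convergent presentation is $\FDT_\infty$.}
\end{quote}

To pass from bimodules to polygraphs, we prove a converse to \cite[Theorem~7.1.3]{GHM}: a free bimodule resolution that starts with a presentation always lifts to a polygraphic resolution, Theorem~\ref{T:Lifting}. The argument adapts to algebras Whitehead's comparison of crossed complexes with chain complexes,~\cite{Whitehead49}. It follows that, for $n\geq2$, an algebra is $\FDT_n$ exactly when it is finitely presented and of type bi-$\FP_n$.

\subsubsection*{Contraction and Koszulness}

An algebra with a reduced quadratic $\frac13$-convergent presentation is Koszul, Proposition~\ref{P:Koszul}. Two examples measure the strength of these statements. First, the algebra presented by~\eqref{E:Example} has no finite convergent presentation on any set of generators, Proposition~\ref{P:NoConvergent}. Thus contraction reaches new algebras, and not only new presentations. Second, the quadratic threshold is the best possible.

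\begin{quote}
\textbf{Theorem~\ref{T:Optimal}.}
\emph{For every $\theta$ with $1/3<\theta<1$, there is a finite reduced quadratic $\theta$-convergent presentation of a real algebra that is not Koszul, and that has no polygraphic resolution generated by the chains.}
\end{quote}

We do not know the best threshold in Theorem~\ref{T:Main} for $m\geq2$, nor whether it has to depend on~$m$.

\subsection*{Organisation of the article and conventions}

Section~\ref{S:Contracting} introduces contracting presentations and proves the basis theorem. Section~\ref{S:Bimodules} constructs the bimodule resolution, and Section~\ref{S:Polygraphs} lifts it to a polygraph. Koszulness and the two examples are the subject of Section~\ref{S:Koszul}.

Throughout, $\K$ is a field with an absolute value~$|\cdot|$. Completeness is not needed, and the trivial absolute value is allowed, so that the case $\theta=0$ covers every field. Algebras are associative, unital and nonzero. The length of a monomial~$u$ is~$\ell(u)$. Statements of~\cite{GHM} are numbered as in the arXiv version dated December~21, 2017.

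\section{Contracting presentations of associative algebras}
\label{S:Contracting}

This section sets up the rewriting theory of contracting presentations. We construct normal forms, establish two estimates for them, and prove in Theorem~\ref{T:Basis} that the critical branchings govern the existence of a monomial basis.

\subsection{Contraction}

\subsubsection{Reduced $1$-polygraphs}

A \emph{$1$-polygraph}~$X$ consists of a set~$X_0$ and a set~$X_1$ of \emph{$1$-cells} $\alpha:s(\alpha)\to t(\alpha)$, whose sources and targets lie in the free algebra~$F$ on~$X_0$. It \emph{presents} the algebra $A=F/I$, where~$I$ is the ideal generated by the elements $s(\alpha)-t(\alpha)$. Suppose that the sources are monomials. A monomial is \emph{reducible} if it has a source as a factor, and \emph{reduced} otherwise; $\Red(X)$ is the span of the reduced monomials. The $1$-polygraph~$X$ is \emph{reduced} if its sources are monomials, the source of a $1$-cell is never a factor of the source of another one, and all the targets lie in $\Red(X)$. It is \emph{homogeneous} if every monomial of $t(\alpha)$ has the length of~$s(\alpha)$, and \emph{quadratic} if this length is always~$2$.

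We also require the sources of a reduced $1$-polygraph to have length at least~$2$. Nothing is lost: an empty source forces $A=0$, and a generator that is a source occurs in no other $1$-cell, so that it can be erased together with its $1$-cell.

A \emph{step} on a monomial~$z$ is an expression $f=p\alpha q$ with $z=p\,s(\alpha)\,q$, and its target is $t(f)=p\,t(\alpha)\,q$. If~$X$ is reduced, a step on~$z$ is determined by~$\ell(p)$; the one with the shortest~$p$ is the \emph{leftmost} step. A \emph{critical branching} is a pair $(\alpha q,p\beta)$ of steps on the same monomial, with $0<\ell(p)<\ell(s(\alpha))$. Two distinct steps on a monomial either act on disjoint factors, or have the form $pf_0q$ and $pg_0q$ for a critical branching $(f_0,g_0)$.

\subsubsection{Contracting $1$-polygraphs}
\label{SSS:Contracting}

Let~$\preccurlyeq$ be a preorder on the monomials, with equivalence~$\sim$ and strict part~$\prec$. We call it \emph{admissible} if
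\begin{enumerate}
\item both~$\sim$ and~$\prec$ are preserved by left and right multiplication by monomials,
\item the relation~$\prec$ is wellfounded,
\item every class of~$\sim$ is finite, and its elements have the same length.
\end{enumerate}
A \emph{weight} is an arbitrary map~$w$ from the monomials to the positive real numbers. An element $a=\sum\lambda_v v$ of~$F$ is \emph{dominated} by a monomial~$z$ if $v\preccurlyeq z$ whenever $\lambda_v\neq0$. In that case, for monomials~$p$ and~$q$, we put
\[
\norm{a}_z^{p,q}=\sum_{v\sim z}|\lambda_v|\,w(pvq).
\]
Let $0\leq\theta<1$. A reduced $1$-polygraph~$X$ is \emph{$\theta$-contracting} if there are an admissible preorder and a weight such that, for every $1$-cell $f:z\to a$, the element~$a$ is dominated by~$z$ and
\begin{equation}
\label{E:Contraction}
\norm{a}_z^{p,q}\leq\theta\,w(pzq)
\qquad\text{for all monomials $p$ and $q$.}
\end{equation}
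By~\textbf{(i)}, the same then holds for every step~$f$ on a monomial~$z$, with $a=t(f)$. A contracting $1$-polygraph always comes with such a preorder and such a weight.

\begin{example}
\label{X:Basic}
In \cite[3.2.2]{GHM}, $X$ is said to \emph{terminate} if the transitive relation generated by $z\succ y$, for~$y$ a monomial of the target of a step on~$z$, is wellfounded. The reflexive closure of this relation is then an admissible preorder whose classes are singletons, and~$X$ is $0$-contracting. Conversely, if $\theta=0$, every such~$y$ satisfies $y\prec z$. So \emph{$0$-contraction is termination}.

If~$X_0$ is finite, comparison of lengths is an admissible preorder. With $w=1$, condition~\eqref{E:Contraction} says that, in the target of each $1$-cell, the coefficients of the monomials that are as long as the source have absolute values of sum at most~$\theta$.
\end{example}

\begin{example}
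Weights allow large coefficients. Consider the rule $xyz\to x^3+y^3+z^3+g$, where~$g$ is a combination of cubic monomials other than~$xyz$, whose coefficients have absolute values of sum~$\varepsilon$. For $g=0$, termination is proved in \cite[3.2.4]{GHM} with the function~$\Psi$ that counts~$3$ for each factor~$xyz$ and~$1$ for each letter~$y$. In any context, replacing~$xyz$ by $x^3$, $y^3$ or~$z^3$ lowers~$\Psi$ by at least~$1$, and replacing it by another cubic monomial raises~$\Psi$ by at most~$5$. With the length preorder and $w=96^{\Psi}$, condition~\eqref{E:Contraction} holds with $\theta=1/32+96^5\varepsilon$. This is at most~$\theta_2$ for small~$\varepsilon$.
\end{example}

\subsection{Normal forms}

\subsubsection{Principal parts}
\label{SSS:Principal}

Let~$\Lambda$ be an algebra and~$M$ be a free left $\Lambda$-module. Assume that its basis is partitioned into finite \emph{classes}, and that the classes are equipped with a wellfounded strict order~$<$. For a class~$E$, let~$M_{<E}$ be the submodule generated by the classes below~$E$, and put $M_{\leq E}=\Lambda E\oplus M_{<E}$. An element~$a$ of $\K E\oplus M_{<E}$ is said to be \emph{dominated by~$E$}, and its component~$a_E$ in~$\K E$ is its \emph{principal part}. Note that a principal part has scalar coefficients.

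\begin{lemma}
\label{L:Inversion}
Let $0\leq\tau<1$, and let~$T$ be a $\Lambda$-linear endomorphism of~$M$ that maps each class~$E$ to elements dominated by~$E$. Assume that each~$\K E$ has a norm such that $\norm{(Ta)_E}\leq\tau\norm{a}$ for all~$a$ in~$\K E$. Then $1-T$ is bijective. Moreover, if~$b$ is dominated by~$E$, then so is $a=(1-T)^{-1}b$, and $\norm{a_E}\leq\norm{b_E}/(1-\tau)$ holds for every such norm.
\end{lemma}

\begin{proof}
Put $T_E(a)=(Ta)_E$ for~$a$ in~$\K E$. We have $\norm{(1-T_E)a}\geq(1-\tau)\norm{a}$, and~$E$ is finite, so $1-T_E$ is given by an invertible matrix over~$\K$. Hence $1-T$ induces a bijection of $M_{\leq E}/M_{<E}$. By wellfounded induction, $1-T$ maps every~$M_{<E}$ and every~$M_{\leq E}$ onto itself. If $a\neq0$ and~$E$ is maximal among the classes that occur in~$a$, then $(1-T)a$ has a nonzero component in~$\Lambda E$. So $1-T$ is bijective.

Let~$b$ be dominated by~$E$, and put $a'=(1-T_E)^{-1}b_E$. Then $b-(1-T)a'$ belongs to~$M_{<E}$, hence so does $a-a'$. Thus~$a$ is dominated by~$E$, with $a_E=a'$, and the inequality follows.
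\end{proof}

Until the end of the section, $X$ is a reduced $\theta$-contracting $1$-polygraph. Let $R:F\to F$ be the linear map that fixes the reduced monomials and sends a reducible monomial to the target of its leftmost step.

\begin{proposition}
\label{P:NormalForm}
There is a unique linear projection~$N$ of~$F$ onto $\Red(X)$ such that $NR=N$. For each monomial~$z$, the element $z-N(z)$ is a linear combination of elements $y-R(y)$, for monomials $y\preccurlyeq z$. In particular, $N(z)$ is dominated by~$z$, and the reduced monomials span~$A$.
\end{proposition}

\begin{proof}
Let~$M$ be the span of the reducible monomials, and $T:M\to M$ be~$R$ followed by the projection along $\Red(X)$. By~\eqref{E:Contraction}, Lemma~\ref{L:Inversion} applies to~$T$, with $\Lambda=\K$. As $1-T$ is bijective, we have $F=\Red(X)\oplus(1-R)M$, and~$N$ has to be the projection onto the first summand. For~$z$ reducible, $z-N(z)=(1-R)(1-T)^{-1}z$, and $(1-T)^{-1}z$ is dominated by~$z$. The last assertion holds because $(1-R)M\subseteq I$.
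\end{proof}

If~$X$ is homogeneous, this construction shows that~$N$ preserves the degree. The second part of the next lemma says that rewriting pays a factor~$\theta$ for every~$m$ letters that it travels into a reduced prefix.

\begin{lemma}
\label{L:Estimates}
Let $z$, $p$ and~$q$ be monomials, and write $N(z)=\sum\mu_y y$.
\begin{enumerate}
\item If~$z$ is reducible, then $\norm{N(z)}_z^{p,q}\leq\theta\,w(pzq)$.
\item Assume that the sources have length at most $m+1$, and that~$z$ has a reduced prefix of length~$jm$, with $j\geq1$. Then the sum of the numbers $|\mu_y|\,w(pyq)$, over the monomials $y\sim z$ that do not begin with the same~$m$ letters as~$z$, is at most $\theta^j w(pzq)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(i)} Let~$D$ be the maximum of $\norm{N(y)}_y^{p,q}/w(pyq)$ over the class of~$z$. This ratio is~$1$ if~$y$ is reduced. If~$y$ is reducible, it is at most~$\theta D$, by $N(y)=N(R(y))$ and~\eqref{E:Contraction}, because the monomials of~$R(y)$ that are strictly below~$y$ contribute nothing. So $D\leq\max(1,\theta D)$, which gives $D\leq1$ and the claim.

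\textbf{(ii)} The sum is zero if~$z$ is reduced, and the case $j=1$ follows from~\textbf{(i)}. Let~$z$ be reducible and $j\geq2$. An occurrence of a source in~$z$ ends after position~$jm$, so it starts after position $(j-1)m$. Hence all the monomials of~$R(z)$ share with~$z$ a reduced prefix of length $(j-1)m\geq m$. Apply the induction hypothesis to those in the class of~$z$, and conclude with~\eqref{E:Contraction}.
\end{proof}

\subsection{The critical branchings theorem}

\subsubsection{Convergence}

We say that the reduced $\theta$-contracting $1$-polygraph~$X$ is \emph{$\theta$-convergent} if $N(t(f))=N(t(g))$ holds for every critical branching $(f,g)$.

\begin{theorem}
\label{T:Basis}
Let~$X$ be a reduced $\theta$-contracting presentation of an algebra~$A$, with $\theta<1/2$. The following are equivalent:
\begin{enumerate}
\item $X$ is $\theta$-convergent.
\item $N$ vanishes on~$I$.
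\item The reduced monomials form a basis of~$A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since~$N$ is a projection onto $\Red(X)$, with $a-N(a)\in I$ for all~$a$, both \textbf{(ii)} and~\textbf{(iii)} amount to $\Red(X)\cap I=0$. They imply~\textbf{(i)}, because $t(f)-t(g)$ lies in~$I$.

Assume~\textbf{(i)}. We prove $N(t(f))=N(z)$ for every step~$f$ on every monomial~$z$, by induction on the class~$E$ of~$z$. We write $y\prec E$ and $y\preccurlyeq E$ with the obvious meaning. For a monomial~$v$, both $v-N(v)$ and $v-R^j(v)$ are combinations of elements $y-R(y)$ with $y\preccurlyeq v$. So the induction hypothesis gives
\begin{equation}
\label{E:Lower}
N(pvq)=N(pR^j(v)q)=N(pN(v)q)
\qquad\text{if $pvq\prec E$.}
\end{equation}

Fix a linear form~$\varphi$ on $\Red(X)$, and put $\nu=\varphi N$. For $z\preccurlyeq E$ and $j\geq0$, we define a finite subset $\Omega_j(z)$ of~$\K$, which records the values of~$\nu$ after~$j$ rounds of arbitrary steps. Put $\Omega_j(z)=\{\nu(z)\}$ if $j=0$, if~$z$ is reduced, or if $z\prec E$. For~$z$ reducible in~$E$, put
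\[
\Omega_{j+1}(z)=\bigcup_{f\text{ step on }z}\Omega_j(t(f)),
\qquad\text{where}\qquad
\Omega_j\Big(\sum\lambda_y y\Big)=\Big\{\sum\lambda_y\omega_y \;\Big\vert\; \omega_y\in\Omega_j(y)\Big\}.
\]
From $\nu R=\nu$ we get $\Omega_0(z)\subseteq\Omega_1(z)$, and then $\Omega_j(z)\subseteq\Omega_{j+1}(z)$ by induction. Hence the numbers
\[
D_j=\max_{z\in E}\ \diam\Omega_j(z)/w(z)
\]
form a nondecreasing sequence. By~\eqref{E:Contraction}, we have $\diam\Omega_j(t(f))\leq\theta D_j\,w(z)$ for every step~$f$ on an element~$z$ of~$E$.

We claim that, for distinct steps~$f$ and~$g$ on $z\in E$, the least distance between a point of $\Omega_j(t(f))$ and a point of $\Omega_j(t(g))$ tends to~$0$ as~$j$ grows.

Suppose first that the steps are disjoint: $z=pup'u'q$, with $t(f)=pap'u'q$ and $t(g)=pup'a'q$. Each monomial $y=pvp'u'q$ of~$t(f)$ carries a step with target $pvp'a'q$. Then $\nu(pvp'a'q)$ lies in $\Omega_1(y)$, by definition if $y\in E$, and by the induction hypothesis if $y\prec E$. So $\nu(pap'a'q)$ lies in $\Omega_1(t(f))$. By symmetry it lies in $\Omega_1(t(g))$, and the two sets meet for all $j\geq1$.

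Suppose now that $f=pf_0q$ and $g=pg_0q$, with $(f_0,g_0)$ critical. For every monomial~$v$ with $pvq\preccurlyeq E$, we have
\begin{equation}
\label{E:Reach}
\nu(pR^j(v)q)\in\Omega_j(pvq).
\end{equation}
This is clear if $j=0$ or if~$v$ is reduced, and it follows from~\eqref{E:Lower} if $pvq\prec E$. In the remaining case, $pR(v)q$ is the target of a step on~$pvq$, and~\eqref{E:Reach} follows by induction on~$j$. Next, put $e_j(v)=\nu\big(p(R^j(v)-N(v))q\big)$, extended linearly. This scalar vanishes if~$v$ is reduced or if $pvq\prec E$, and $e_{j+1}(v)=e_j(R(v))$. By~\eqref{E:Contraction}, the maximum of $|e_j(v)|/w(pvq)$, over the finitely many~$v$ with $pvq\in E$, is multiplied by at most~$\theta$ when~$j$ increases by~$1$. So $e_j(v)$ tends to~$0$. Therefore $\Omega_j(t(f))$ and $\Omega_j(t(g))$ contain points that tend to $\nu(pN(t(f_0))q)$ and to $\nu(pN(t(g_0))q)$. These two limits agree by~\textbf{(i)}, which proves the claim.

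There are finitely many steps on the elements of~$E$. So the claim gives $D_{j+1}\leq2\theta D_j+\varepsilon_j$, where~$\varepsilon_j$ tends to~$0$. As $2\theta<1$, the sequence~$(D_j)$ tends to~$0$, and, being nondecreasing, it is zero. Now $D_1=0$ means that $\nu(t(f))=\nu(z)$ for every step~$f$ on every $z\in E$. Since~$\varphi$ is arbitrary, the induction is complete.
\end{proof}

For a terminating~$X$, condition~\textbf{(iii)} is equivalent to confluence, \cite[Proposition~3.3.4]{GHM}. Thus a reduced $1$-polygraph is $0$-convergent exactly when it is convergent.

\section{Free resolutions from contracting presentations}
\label{S:Bimodules}

In this section, we construct a resolution by free bimodules on Anick's chains, Theorem~\ref{T:Bimodule}. We fix a reduced $\theta$-convergent presentation~$X$ of an algebra~$A$, and we assume that
\begin{equation}
\label{E:Hypothesis}
\theta=0,
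\qquad\text{or}\qquad
\text{the sources have length at most $m+1$ and $0<\theta\leq\theta_m$.}
\end{equation}
Since $\theta_m\leq1/3$, Theorem~\ref{T:Basis} identifies~$A$ with $\Red(X)$, the product of reduced monomials~$u$ and~$v$ being $N(uv)$.

\subsection{Chains}

\subsubsection{Anick's chains}

For $n\geq0$, an \emph{$n$-chain} of~$X$ is a sequence $c=u_0|\cdots|u_n$ of nonempty reduced monomials such that $\ell(u_0)=1$ and, for $1\leq i\leq n$, the monomial $u_{i-1}u_i$ is reducible while its proper prefixes are reduced,~\cite{Anick86}. The empty sequence is the only $(-1)$-chain. We write~$C_n$ for the set of $n$-chains, $\word c$ for the monomial $u_0\cdots u_n$, and $\ell(c)$ for its length.

We have $C_0=X_0$, and $c\mapsto\word c$ is a bijection from~$C_1$ to the set of sources, so that we identify~$C_1$ with~$X_1$. The monomial $u_{i-1}u_i$ ends with a source that is longer than~$u_i$. Hence, in the second case of~\eqref{E:Hypothesis}, \emph{every entry of a chain has length at most~$m$}.

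\subsubsection{Extendable and terminal elements}

For $n\geq-1$, let $P_n=A\otimes\K C_n\otimes A$. As a left $A$-module, it has a basis formed by the elements $[c]u=1\otimes c\otimes u$, for~$c$ in~$C_n$ and~$u$ a reduced monomial. We call $[c]u$ \emph{extendable} if $u=vu'$ where $c|v$ is an $(n+1)$-chain, and \emph{terminal} otherwise. For $n=-1$, extendable means $u\neq1$, and~$v$ is the first letter of~$u$. For $n\geq0$, it means that $u_nu$ is reducible, and~$v$ is the shortest prefix of~$u$ that makes $u_nv$ reducible. In both cases~$v$ is unique.

Let~$Q_n$ be the left submodule of~$P_n$ generated by the terminal elements. Define a left $A$-linear map $h:P_n\to P_{n+1}$ by $h([c]vu')=[c|v]u'$ on the extendable elements, and by $h=0$ on~$Q_n$. An element $[c|v]u'$ is terminal exactly when $vu'$ is reduced. So~$h$ maps the extendable elements of~$P_n$ bijectively onto the terminal elements of~$P_{n+1}$, and
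\begin{equation}
\label{E:KernelImage}
\ker(h:P_n\to P_{n+1})=Q_n,
\qquad
h(P_n)=Q_{n+1}.
\end{equation}

\subsubsection{The complex of a presentation}
\label{SSS:Complex}

The following notation makes sense for any $1$-polygraph. Let $A^e[Y]=A\otimes\K Y\otimes A$ for a set~$Y$. Let $a\mapsto[a]$ be the derivation $F\to A^e[X_0]$ that sends a generator~$x$ to $1\otimes x\otimes1$. Then
\begin{equation}
\label{E:Beginning}
0\longleftarrow A\xleftarrow{\ \mu\ }A\otimes A\xleftarrow{\ \delta_0\ }A^e[X_0]\xleftarrow{\ \delta_1\ }A^e[X_1]
\end{equation}
is a complex of bimodules, where~$\mu$ is the product, $\delta_0[x]=1\otimes x-x\otimes1$ and $\delta_1[\alpha]=[s(\alpha)]-[t(\alpha)]$.

\subsection{Norms on chains}

\subsubsection{Ordering the basis}

Write $y\sqsubset z$ if $y\prec z$, or if $py\preccurlyeq z$ for some nonempty monomial~$p$. This relation is transitive, it only depends on the classes of~$y$ and~$z$, and it is preserved by right multiplication.

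It is also wellfounded. Otherwise, we would have an infinite sequence with $p_iz_i\preccurlyeq z_{i-1}$, the inequality being strict when~$p_i$ is empty. The monomials $p_1\cdots p_iz_i$ would be nonincreasing, hence eventually equivalent to one another. For large~$i$, we would get $p_iz_i\sim z_{i-1}$, so that $p_i\neq1$ and $\ell(z_i)<\ell(z_{i-1})$, which is absurd.

We sort the basis elements $[c]u$ of~$P_n$ according to the class of the monomial $\word c\,u$. This gives finite classes, ordered by~$\sqsubset$. So the vocabulary of~\ref{SSS:Principal} applies to~$P_n$ and to~$Q_n$, with $\Lambda=A$. We say \emph{dominated by~$z$} for dominated by the class that corresponds to the monomial~$z$. The map~$h$ preserves domination.

\subsubsection{The norms}

If $\theta=0$, put $\rho=1$ and $\kappa=0$. Otherwise, put
\[
\rho=\frac{m}{m+2},\qquad \kappa=\frac1m,\qquad\text{so that}\qquad \theta\leq\frac{\rho^m}{m^2}.
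\]
In the latter case, for every $j\geq1$,
\begin{equation}
\label{E:Numerical}
\theta^j\rho^{\,1-(j+1)m}=(\theta\rho^{-m})^j\rho^{1-m}\leq\frac1{m^2}\Big(1+\frac2m\Big)^{m-1}\leq1.
\end{equation}
Indeed, the third term is~$1$ for $m=1$, it is~$1/2$ for $m=2$, and it is less than $\exp(2)/9$ for $m\geq3$.

The \emph{height} of a chain is defined by $\Phi(\emptyset)=0$ and $\Phi(b|v)=\Phi(b)+\ell(b|v)$. It is the sum of the lengths of the initial segments of the chain. If an element~$a$ of~$P_n$ is dominated by~$z$, with principal part $\sum\lambda_{c,u}[c]u$, and if~$q$ is a monomial, we put
\[
\norm{a}_z^q=\sum|\lambda_{c,u}|\;\rho^{\Phi(c)}\,w(\word c\,uq).
\]
Let $c=b|v$ be an $n$-chain, with $n\geq0$. A \emph{remainder for~$c$} is an element~$r$ of~$Q_{n-1}$ that is dominated by~$\word c$ and satisfies
\[
\norm{r}_{\word c}^q\leq\kappa\,\rho^{\Phi(b)}\,w(\word c\,q)
\qquad\text{for every monomial~$q$.}
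\]

\begin{lemma}
\label{L:Key}
Let~$r$ be a remainder for~$c$, and~$u$ be a reduced monomial. Then $h(ru)$ is dominated by $\word c\,u$ and, for every monomial~$q$,
\[
\norm{h(ru)}_{\word cu}^q\leq\rho\kappa\cdot\rho^{\Phi(c)}\,w(\word c\,uq).
\]
\end{lemma}

\begin{proof}
Let $[e]y$ be a basis element that occurs in~$r$, and write $N(yu)=\sum\mu_z z$. Then $([e]y)u=\sum\mu_z[e]z$, with $z\preccurlyeq yu$. If $\word e\,y\sqsubset\word c$, or if $z\prec yu$, we have $\word e\,z\sqsubset\word c\,u$. So $h(ru)$ is dominated by $\word c\,u$, and its principal part only involves the terms with $\word e\,y\sim\word c$ and $z\sim yu$. If $\theta=0$, the principal part of~$r$ is zero, and we are done.

Assume $\theta>0$. Fix a terminal element $[e]y$ with $\word e\,y\sim\word c$, so that $\ell(e)+\ell(y)=\ell(c)$. We claim that
\begin{equation}
\label{E:OneTerm}
\norm{h(([e]y)u)}_{\word cu}^q\leq\rho^{\ell(c)+1}\cdot\rho^{\Phi(e)}\,w(\word e\,yuq).
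\end{equation}

Suppose that $yu$ is reduced. Then $h([e]yu)$ is zero, or is $[e|v']u'$ with $v'u'=yu$. Since $[e]y$ is terminal, $v'$ is not a prefix of~$y$, so it is longer than~$y$. Thus $\Phi(e|v')\geq\Phi(e)+\ell(c)+1$, which gives~\eqref{E:OneTerm}.

Suppose that $yu$ is reducible, and put $j=\max(1,\lfloor\ell(y)/m\rfloor)$. We have
\[
\sum_{\substack{z\sim yu\\ [e]z\text{ extendable}}}|\mu_z|\,w(\word e\,zq)\leq\theta^j\,w(\word e\,yuq).
\]
For $\ell(y)<m$, this is Lemma~\ref{L:Estimates}~\textbf{(i)}. For $\ell(y)\geq m$, it is Lemma~\ref{L:Estimates}~\textbf{(ii)}: the entries of chains have length at most~$m$, so $[e]z$ is terminal whenever~$z$ begins with the same~$m$ letters as~$y$. Next, $\ell(y)\leq(j+1)m-1$. So, if $h([e]z)=[e|v']u'$, then
\[
\Phi(e|v')\geq\Phi(e)+\ell(e)+1\geq\Phi(e)+\ell(c)+1+\big(1-(j+1)m\big).
\]
These two bounds and~\eqref{E:Numerical} give~\eqref{E:OneTerm}.

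Finally, write $c=b|v$ and sum~\eqref{E:OneTerm} over the principal part of~$r$:
\[
\norm{h(ru)}_{\word cu}^q\leq\rho^{\ell(c)+1}\,\norm{r}_{\word c}^{uq}
\leq\rho\kappa\cdot\rho^{\Phi(b)+\ell(c)}\,w(\word c\,uq).
\]
This is the required inequality, because $\Phi(b)+\ell(c)=\Phi(c)$.
\end{proof}

\subsection{The bimodule resolution}

\begin{theorem}
\label{T:Bimodule}
Let~$X$ be a reduced $\theta$-convergent presentation of an algebra~$A$ that satisfies~\eqref{E:Hypothesis}. Then~\eqref{E:Beginning} extends to a resolution of~$A$ by free bimodules
\[
0\longleftarrow A\longleftarrow P_{-1}\xleftarrow{\ d_0\ }P_0\xleftarrow{\ d_1\ }P_1\xleftarrow{\ d_2\ }P_2\longleftarrow\cdots
\]
If~$X$ is homogeneous, this resolution is graded, with~$[c]$ in degree~$\ell(c)$.
\end{theorem}

\begin{proof}
Put $d_{-1}=\mu$; it is injective on $Q_{-1}=A\otimes1$. By induction on $n\geq0$, we construct a morphism of bimodules~$d_n$ such that $d_{n-1}d_n=0$ and, for every $n$-chain $c=b|v$,
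\begin{equation}
\label{E:Shape}
d_n[c]=[b]v-r(c),
\qquad\text{where $r(c)$ is a remainder for~$c$.}
\end{equation}
For $n=0$, take $d_0=\delta_0$. Then $r(x)=x\otimes1$ belongs to~$Q_{-1}$, and its principal part is zero, because $1\sqsubset x$.

Assume that $d_0,\dots,d_n$ are constructed. We first study $hd_n$ on~$Q_n$. If $c=b|v$ and $[c]u$ is terminal, then $vu$ is reduced, so
\[
hd_n([c]u)=h([b]vu)-h(r(c)u)=[c]u-h(r(c)u).
\]
Thus $hd_n$ restricts to the endomorphism $1-T_n$ of~$Q_n$, where $T_n([c]u)=h(r(c)u)$. By Lemma~\ref{L:Key}, the hypotheses of Lemma~\ref{L:Inversion} hold for~$T_n$, with $\tau=\rho\kappa<1$, for each of the norms $\norm{\cdot}^q_z$. Hence
\begin{equation}
\label{E:Bijective}
\text{$hd_n:Q_n\to Q_n$ is bijective, and $d_n$ is injective on~$Q_n$.}
\end{equation}

Now let $c'=c|v'$ be an $(n+1)$-chain, with $c=b|v$. Put
\[
a=hd_n([c]v')=h\big([b]N(vv')\big)-h\big(r(c)v'\big),
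\qquad
r(c')=(1-T_n)^{-1}a,
\]
which are elements of~$Q_n$, and define $d_{n+1}[c']=[c]v'-r(c')$. By construction, $h$ vanishes on $d_nd_{n+1}[c']$, so this element lies in~$Q_{n-1}$ by~\eqref{E:KernelImage}. It is killed by~$d_{n-1}$, which is injective on~$Q_{n-1}$. So $d_nd_{n+1}=0$.

Let us check that $r(c')$ is a remainder for~$c'$. Both terms of~$a$ are dominated by~$\word{c'}$, hence so is $r(c')$, by Lemma~\ref{L:Inversion}. Note that $vv'$ is reducible. If $\theta=0$, both terms have a zero principal part, by Lemmas~\ref{L:Estimates}~\textbf{(i)} and~\ref{L:Key}, and so has $r(c')$. Assume $\theta>0$, fix~$q$, and put $W=\rho^{\Phi(c)}w(\word{c'}q)$. The chains that occur in $h([b]N(vv'))$ have the form $b|v''$, and
\[
\Phi(b|v'')=\Phi(c)-\ell(v)+\ell(v'')\geq\Phi(c)+1-m.
\]
By Lemma~\ref{L:Estimates}~\textbf{(i)}, the first term of~$a$ therefore has norm at most $\theta\rho^{1-m}W\leq\rho W/m^2$. By Lemma~\ref{L:Key}, the second one has norm at most $\rho W/m$. Since $\rho\kappa=1/(m+2)$, Lemma~\ref{L:Inversion} gives
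\[
\norm{r(c')}_{\word{c'}}^q
\leq\frac{m+2}{m+1}\cdot\frac{m}{m+2}\cdot\Big(\frac1{m^2}+\frac1m\Big)W=\frac Wm=\kappa W.
\]
This proves~\eqref{E:Shape} for~$d_{n+1}$ and completes the construction.

For exactness, let $n\geq0$ and let $a\in P_{n-1}$ satisfy $d_{n-1}a=0$. By~\eqref{E:KernelImage} and~\eqref{E:Bijective}, there is~$a'$ in~$Q_n$ with $hd_na'=ha$. Then $a-d_na'$ lies in~$Q_{n-1}$ and is killed by~$d_{n-1}$, so $a=d_na'$.

Next, we identify~$d_1$. If~$u$ is a reduced monomial, then so are its suffixes, and its derivative~$[u]$ lies in~$Q_0$. For a $1$-cell~$\alpha$ of source~$xu$, with $x\in X_0$, we have $\delta_1[\alpha]=[x]u+x[u]-[t(\alpha)]$. So $\delta_1[\alpha]-d_1[x|u]$ lies in~$Q_0$. It is killed by~$d_0$, hence it is zero.

Finally, if~$X$ is homogeneous, then~$N$ and~$h$ preserve the degree, and by induction so do $d_n$, $T_n$ and $(1-T_n)^{-1}$.
\end{proof}

\section{Polygraphic resolutions from contracting presentations}
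\label{S:Polygraphs}

This section lifts bimodule resolutions to polygraphs. We first describe free higher-dimensional algebras by crossed complexes, as Brown and Higgins did for $\infty$-groupoids,~\cite{BrownHiggins81}; see~\cite{BauesMinian02} for crossed modules and crossed extensions of algebras. We then prove the lifting theorem, and we apply it to the resolution of Section~\ref{S:Bimodules}.

\subsection{Polygraphs and crossed complexes}

\subsubsection{Polygraphic resolutions}
\label{SSS:Recall}

We recall the notions and results of~\cite{GHM} that we use. For $n\leq\infty$, an \emph{$n$-algebra} is a strict $n$-category internal to algebras. By \cite[Theorem~1.3.3]{GHM}, it amounts to an algebra~$B_0$ and a globular $B_0$-bimodule $(B_k)_{k\leq n}$, with source, target and identity maps, in which any two cells~$a$ and~$b$ of the same dimension satisfy
\begin{equation}
\label{E:Exchange}
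a\,s_0(b)+t_0(a)\,b-t_0(a)s_0(b)=s_0(a)\,b+a\,t_0(b)-s_0(a)t_0(b).
\end{equation}
Here $s_0$ and~$t_0$ are the iterated source and target, and a cell is identified with its identities.

An \emph{$\infty$-polygraph} is a sequence of sets~$X_n$ in which every element of~$X_{n+1}$ has a source and a target, which are parallel $n$-cells of the free $n$-algebra on $X_0,\dots,X_n$. Freeness is always meant in the sense of the universal property. The polygraph is a \emph{polygraphic resolution} of~$A$ if $(X_0,X_1)$ presents~$A$ and if, for $n\geq1$, any two parallel $n$-cells of its free $\infty$-algebra are the source and the target of some $(n+1)$-cell.

For $n\geq1$, there is a morphism of $F$-bimodules $a\mapsto[a]$ from these $n$-cells to $A^e[X_n]$ that kills identities and sends generators to generators. The formula $\delta_n[x]=[s(x)]-[t(x)]$ continues~\eqref{E:Beginning} into a complex $A^e[X]$. If~$X$ is a polygraphic resolution, this complex is exact, \cite[Theorem~7.1.3]{GHM}.

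\subsubsection{Crossed complexes}

A \emph{crossed complex} over an algebra~$M_0$ is a complex of $M_0$-bimodules
\[
M_0\xleftarrow{\ \partial\ }M_1\xleftarrow{\ \partial\ }M_2\longleftarrow\cdots
\]
such that $a\,\partial(b)=\partial(a)\,b$ for all~$a$ and~$b$ in~$M_1$, and such that $\partial M_1$ annihilates~$M_k$ on both sides for $k\geq2$. The first condition implies that $\partial M_1$ also annihilates the kernel of $\partial:M_1\to M_0$ on both sides.

\begin{lemma}
\label{L:Crossed}
\begin{enumerate}
\item The category of $n$-algebras is equivalent to that of crossed complexes of length~$n$, through $M_0=B_0$, $M_k=\ker(t:B_k\to B_{k-1})$ and $\partial=s$.
\item Let~$X$ be an $\infty$-polygraph that presents $A=F/I$. The crossed complex of its free $\infty$-algebra is given by $M_0=F$,
\[
M_1=(F\otimes\K X_1\otimes F)\big/\big(a\,\partial(b)-\partial(a)\,b\big)
\qquad\text{and}\qquad
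M_n=A^e[X_n]\quad\text{for $n\geq2$.}
\]
The generator attached to $x\in X_n$ is the cell $x-t(x)$, and its boundary is $s(x)-t(x)$.
\item The polygraph~$X$ is a polygraphic resolution of~$A$ if, and only if, this complex is exact at~$M_n$ for every $n\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(i)} The globular relations show that $(M_k,\partial)$ is a complex. The identities split the target maps, so $B_k=M_0\oplus\cdots\oplus M_k$. In this decomposition, $t$ forgets the last component~$a_k$, and~$s$ adds $\partial a_k$ to~$a_{k-1}$ before forgetting~$a_k$. Conversely, these formulas turn any complex of bimodules into a globular bimodule. We have $t_0(a)=a_0$ and $s_0(a)=a_0+\partial a_1$. So the difference of the two sides of~\eqref{E:Exchange} is
\[
(a-a_0)\,\partial(b_1)-\partial(a_1)\,(b-b_0).
\]
Its component in~$M_k$ is $a_k\partial(b_1)-\partial(a_1)b_k$, for $k\geq1$. These components vanish for all~$a$ and~$b$ exactly when the complex is crossed.

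\textbf{(ii)} Proceed by induction on $n\geq1$. Let~$\psi$ be a morphism from the free $(n-1)$-algebra to the truncation of an $n$-algebra~$B'$. To extend~$\psi$ to the free $n$-algebra is to choose, for each $x\in X_n$, an $n$-cell of~$B'$ from $\psi(s(x))$ to $\psi(t(x))$. After subtracting its target, this is an element of~$M'_n$ with boundary $\psi(s(x)-t(x))$. The bimodule~$M_n$ of the statement is universal for such choices. Its boundary map is well defined: for $n\geq2$, parallelism means that $s(x)-t(x)$ is an element of~$M_{n-1}$ killed by~$\partial$, and such elements are annihilated by $I=\partial M_1$.

\textbf{(iii)} For $n\geq1$, two $n$-cells~$a$ and~$b$ are parallel if, and only if, $a-b$ lies in the kernel of~$\partial$ on~$M_n$. The $(n+1)$-cells with target~$b$ are the $b+c$ with $c\in M_{n+1}$, and the source of $b+c$ is $b+\partial c$.
\end{proof}

\subsection{Lifting bimodule resolutions}

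\begin{lemma}
\label{L:Cycles}
Let~$X$ be a $1$-polygraph that presents~$A$. The projection $M_1\to A^e[X_1]$ induces an isomorphism of $A$-bimodules from $Z=\ker(\partial:M_1\to F)$ onto $\ker\delta_1$.
\end{lemma}

\begin{proof}
The defining relations of~$M_1$ give $IM_1=M_1I$ and $M_1/IM_1=A^e[X_1]$. Every left ideal of a free algebra over a field is a free module,~\cite{Cohn06}. So the exact sequence $0\to Z\to M_1\to I\to0$ splits as a sequence of left $F$-modules. As $IZ=0$, applying $A\otimes_F-$ yields an exact sequence
\[
0\longrightarrow Z\longrightarrow A^e[X_1]\longrightarrow I/I^2\longrightarrow0.
\]
The map~$\delta_1$ is the composite of this surjection with the map $I/I^2\to A^e[X_0]$ induced by the derivation of~\ref{SSS:Complex}. It remains to see that the latter is injective. This is classical, \cite{Lewin74,BergmanDicks75}, and here is a proof. Choose a linear section $\iota:A\to F$ of the projection $a\mapsto\overline a$, with $\iota(1)=1$, and define a linear map $\psi:A^e[X_0]\to I/I^2$ by
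\[
\psi(a[x]b)=\iota(a)\big(x\,\iota(b)-\iota(\overline x\,b)\big).
\]
The second factor lies in~$I$, so $\iota(a)$ can be replaced by any other lift of~$a$. For a monomial~$u$, the sum $\psi([u])$ then telescopes to $u-\iota(\overline u)$. By linearity, $\psi([a])$ is the class of~$a$ for every~$a$ in~$I$.
\end{proof}

\begin{theorem}
\label{T:Lifting}
Let $(X_0,X_1)$ be any presentation of an algebra~$A$. Assume that~\eqref{E:Beginning} is continued into a resolution of~$A$ by free bimodules $A^e[X_n]$, with differentials~$d_n$, for $n\geq2$. Then the sets~$X_n$ form a polygraphic resolution~$X$ of~$A$ that extends the presentation, and whose complex $A^e[X]$ is the given resolution.
\end{theorem}

\begin{proof}
Put $M_n=A^e[X_n]$ for $n\geq2$. Let $\partial:M_2\to M_1$ be~$d_2$, with values in $\ker\delta_1$, followed by the inverse of the isomorphism of Lemma~\ref{L:Cycles}. Let $\partial=d_n$ on~$M_n$ for $n\geq3$. This is a crossed complex, and it is exact at every~$M_n$ with $n\geq1$.

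Define the polygraph by induction on $n\geq2$. For $x\in X_n$, choose any $(n-1)$-cell as~$t(x)$, and put $s(x)=t(x)+\partial[x]$. These cells are parallel, because $\partial[x]$ is an element of~$M_{n-1}$ killed by~$\partial$. By Lemma~\ref{L:Crossed}~\textbf{(ii)}, the crossed complex of the resulting $n$-polygraph is $(M_k)_{k\leq n}$. So~$X$ is a polygraphic resolution, by Lemma~\ref{L:Crossed}~\textbf{(iii)}. The bracket restricts to the projection on~$M_1$, and to the identity on~$M_n$ for $n\geq2$. Hence $\delta_n=d_n$.
\end{proof}

Recall from \cite[7.1.6]{GHM} that an algebra is $\FDT_n$, for $n\leq\infty$, if it has a polygraphic resolution in which~$X_k$ is finite for all $k<n$. It is \emph{of type bi-$\FP_n$} if it has a free bimodule resolution that is finitely generated in homological degrees at most~$n$.

\begin{corollary}
For $2\leq n\leq\infty$, an algebra is $\FDT_n$ if, and only if, it is finitely presented and of type bi-$\FP_n$.
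\end{corollary}

\begin{proof}
The bimodule $A^e[X_k]$ sits in homological degree $k+1$, so necessity follows from the exactness of $A^e[X]$, as in \cite[Proposition~7.1.7]{GHM}. Conversely, take a finite presentation. The complex~\eqref{E:Beginning} is exact, since any presentation becomes a polygraphic resolution after adjoining a cell for each parallel pair in each dimension. By the generalised Schanuel lemma, \cite[VIII.4.3]{Brown82}, it can be continued into a free resolution that is finitely generated in degrees at most~$n$. Apply Theorem~\ref{T:Lifting}.
\end{proof}

\subsection{The polygraphic resolution of a contracting presentation}

\begin{theorem}
\label{T:Main}
Let~$X$ be a reduced $\theta$-convergent presentation of an algebra~$A$. Assume that $\theta=0$, or that the sources of~$X$ have length at most $m+1$ and $\theta\leq\theta_m$. Then~$X$ extends to a polygraphic resolution of~$A$ whose $n$-cells are the $n$-chains of~$X$. For $n\geq1$, the $n$-cell~$c$ has $0$-source~$\word c$ and $0$-target $N(\word c)$.
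\end{theorem}

\begin{proof}
Apply Theorem~\ref{T:Lifting} to the resolution of Theorem~\ref{T:Bimodule}. The last assertion is clear for $n=1$. For $n\geq2$, the element $\word c-N(\word c)$ lies in $I=\partial M_1$, so the free $1$-algebra has a $1$-cell from~$\word c$ to $N(\word c)$. In the proof of Theorem~\ref{T:Lifting}, take this $1$-cell, or its iterated identity, as the target of~$c$.
\end{proof}

\begin{remark}
If $u_0|\cdots|u_n$ is a chain, then each $u_0\cdots u_i$ with $i\geq1$ ends with a source. So, for a convergent presentation of an augmented algebra, every chain is a critical cell in the sense of \cite[6.2.2]{GHM}, that is, a cell of $\Sq(X)$. The inclusion can be strict: for the rule $z^3\to0$, the cell $z|z^2|z^2$ is critical, but it is not a chain.
\end{remark}

The next result trades the size of the resolution for a threshold that does not depend on the length of the relations.

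\begin{theorem}
\label{T:FDT}
An algebra with a finite reduced $\frac13$-convergent presentation is $\FDT_\infty$.
\end{theorem}

\begin{proof}
Let~$X$ be such a presentation of~$A$, with sources of length at most $m+1$. We construct a finite reduced $\frac13$-convergent presentation~$Y$ of~$A$ whose sources have length~$2$. It has finitely many chains in each dimension, so Theorem~\ref{T:Main} will conclude, since $\theta_1=1/3$.

Let~$Y_0$ be the set of reduced monomials of~$X$ of length $1,\dots,m$, and denote the product of words on~$Y_0$ by~$\otimes$. For a reduced monomial~$z$ of~$X$, let $\beta(z)$ be the word on~$Y_0$ obtained by cutting~$z$, from the left, into blocks of length~$m$, the last one being possibly shorter. Extend~$\beta$ linearly. The $1$-cells of~$Y$ are
\[
u\otimes v\longrightarrow\beta(N(uv)),
\qquad\text{for $u,v\in Y_0$ such that $\ell(u)<m$ or $uv$ is reducible.}
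\]
A source of~$X$ cannot meet three consecutive blocks if the middle one has length~$m$. So the reduced monomials of~$Y$ are exactly the words $\beta(z)$, and~$Y$ is reduced.

For a word~$U$ on~$Y_0$, let $\pi(U)$ be the product of its letters in the free monoid on~$X_0$, and $\sigma(U)$ be the sequence of their lengths. Put $U\preccurlyeq V$ if $\pi(U)\prec\pi(V)$, or if $\pi(U)\sim\pi(V)$ and $\sigma(U)$ is lexicographically greater than or equal to $\sigma(V)$. In the second case, the two sequences have the same sum. There are finitely many sequences with a given sum, and none of them is a proper prefix of another. So this preorder is admissible. Take $w\pi$ as the weight.

Consider the $1$-cell of source $u\otimes v$ and a monomial~$z$ of $N(uv)$. If $z\prec uv$, then $\beta(z)\prec u\otimes v$. If $z\sim uv$ and $\ell(u)<m$, the first block of $\beta(z)$ is longer than~$u$, and again $\beta(z)\prec u\otimes v$. If $z\sim uv$ and $\ell(u)=m$, then $\beta(z)\sim u\otimes v$; in that case $uv$ is reducible, and Lemma~\ref{L:Estimates}~\textbf{(i)} gives~\eqref{E:Contraction}. Thus~$Y$ is $\frac13$-contracting.

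The relations of~$Y$ hold in~$A$, so~$\pi$ induces a morphism to~$A$ from the algebra presented by~$Y$. The words $\beta(z)$ span that algebra, by Proposition~\ref{P:NormalForm}, and they are mapped bijectively onto a basis of~$A$, by Theorem~\ref{T:Basis}. So the morphism is an isomorphism, and the words $\beta(z)$ form a basis. By Theorem~\ref{T:Basis} again, $Y$ is $\frac13$-convergent.
\end{proof}

\section{Contraction and Koszulness}
\label{S:Koszul}

In this last section, we derive a criterion for Koszulness and a stability property of monomial algebras. We then use one family of examples to show that contraction applies to more algebras than termination does, and that the constant~$\theta_1$ cannot be improved.

\subsection{Homogeneous presentations}

We write $\Tor^A_{n,(d)}(\K,\K)$ for the component of homological degree~$n$ and internal degree~$d$. A quadratic algebra is \emph{Koszul} if these spaces vanish for $d\neq n$.

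\begin{proposition}
\label{P:Koszul}
Let~$X$ be a homogeneous presentation of~$A$ that satisfies the hypotheses of Theorem~\ref{T:Main}. Then the dimension of $\Tor^A_{n+1,(d)}(\K,\K)$ is at most the number of $n$-chains of length~$d$. In particular, an algebra with a reduced quadratic $\frac13$-convergent presentation is Koszul.
\end{proposition}

\begin{proof}
These spaces are the homology of the complex $\K\otimes_AP_n\otimes_A\K=\K C_n$ given by Theorem~\ref{T:Bimodule}, with $\K C_n$ in homological degree $n+1$. In the quadratic case, the $n$-chains have length $n+1$.
\end{proof}

\begin{corollary}
Let~$X$ be a finite reduced homogeneous presentation of~$A$, with sources of length at most $m+1$. Assume that each $1$-cell $u\to\sum\lambda_v v$ satisfies $\sum|\lambda_v|\leq\theta_m$, and that $\dim A_d$ is the number of reduced monomials of length~$d$ for every $d\leq2m+1$. Then this equality holds for every~$d$, and so do the bounds of Proposition~\ref{P:Koszul}.
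\end{corollary}

\begin{proof}
By Example~\ref{X:Basic}, $X$ is $\theta_m$-contracting, so the reduced monomials span~$A$. Hence $\Red(X)\cap I$ vanishes in degrees at most $2m+1$. For a critical branching $(f,g)$, the element $N(t(f))-N(t(g))$ belongs to this intersection and has degree at most $2m+1$. So~$X$ is $\theta_m$-convergent, and Theorem~\ref{T:Basis} and Proposition~\ref{P:Koszul} apply.
\end{proof}

\subsection{An algebra with no finite convergent presentation}

\subsubsection{A family of quadratic algebras}
\label{SSS:Family}

For scalars~$\lambda$ and~$\mu$, let $A(\lambda,\mu)$ be the algebra presented by
\[
X(\lambda,\mu)=\pres{x,y,x',y'}{xy\to\lambda x^2+\mu\,yx+\lambda y^2,\ \ x'y\to0,\ \ xy'\to0}.
\]
This $1$-polygraph is reduced and has no critical branching. So it is $\theta$-convergent whenever $2|\lambda|+|\mu|\leq\theta<1$.

The relations preserve the length of a monomial and the positions of the letters~$x'$ and~$y'$ in it. Therefore $A(\lambda,\mu)$ is a direct sum of finite-dimensional \emph{components}, indexed by these data. For $n\geq1$, let~$V_n$ be the component spanned by the monomials $x'z_1\cdots z_ny'$, with every~$z_i$ in $\{x,y\}$. None of them is reduced: we would need $z_1=x$ and $z_n=y$, and this forces a factor~$xy$. By Proposition~\ref{P:NormalForm}, we get $V_n=0$ if $2|\lambda|+|\mu|<1$.

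In general, the vanishing of~$V_n$ depends on a linear recurrence. This way of making a Hilbert series jump goes back to \cite{Anick85,FGL86}. Put
\[
G=\begin{pmatrix}1&-\lambda\\ \lambda&\mu\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\xi_i\\ \eta_i\end{pmatrix}=G^{\,i-1}\begin{pmatrix}1\\0\end{pmatrix}
\quad\text{for $i\geq1$.}
\]

\begin{lemma}
\label{L:Jump}
Over any field, if~$G$ is invertible and $\xi_n=0$, then $V_n\neq0$.
\end{lemma}

\begin{proof}
Define a linear form on the free algebra as follows. It sends $x'z_1\cdots z_ny'$ to $\zeta_1\cdots\zeta_n$, where $\zeta_i=\xi_i$ if $z_i=x$ and $\zeta_i=\eta_i$ if $z_i=y$, and it sends all the other monomials to~$0$. It is nonzero, because no vector $(\xi_i,\eta_i)$ is zero. It kills the multiples of~$x'y$ and of~$xy'$, because $\eta_1=\xi_n=0$. It kills the multiples of the remaining relation, because
\[
\xi_i\eta_{i+1}-\lambda\xi_i\xi_{i+1}-\mu\eta_i\xi_{i+1}-\lambda\eta_i\eta_{i+1}
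=(\xi_i-\lambda\eta_i)\,\eta_{i+1}-(\lambda\xi_i+\mu\eta_i)\,\xi_{i+1}=0.
\]
So it induces a nonzero form on~$V_n$.
\end{proof}

\begin{proposition}
\label{P:NoConvergent}
Let~$\K$ be a subfield of~$\mathbb C$. The algebra $A=A(\frac16,0)$ has the finite $\frac13$-convergent presentation~\eqref{E:Example}, but it has no finite convergent left-monomial presentation. In particular, it has no finite Gröbner basis, for any finite generating set and any monomial order.
\end{proposition}

\begin{proof}
Suppose that~$Z$ is a finite convergent left-monomial presentation of~$A$. An isomorphism between two finitely presented algebras, its inverse, and the identities that verify them involve finitely many scalars. So there is a finitely generated subring~$S$ of~$\K$, containing~$1/6$ and the coefficients of~$Z$, over which~$Z$ and~\eqref{E:Example} present the same $S$-algebra~$A_S$.

The reduced monomials of~$Z$ span~$A_S$ over~$S$, by termination. They are linearly independent in~$A$, by convergence, \cite[Theorem~3.4.2]{GHM}. Hence $A_S\to A$ is injective. By~\ref{SSS:Family}, the monomials that span~$V_n$ vanish in~$A$ for all $n\geq1$, so they vanish in~$A_S$. Therefore they also vanish in $A_S\otimes_Sk$, where~$k$ is the quotient of~$S$ by a maximal ideal.

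The field~$k$ is finitely generated as a ring, so it is finite. Over~$k$, the matrix~$G$ has determinant~$1/36$, so it has a finite order~$n$. Then $(\xi_n,\eta_n)$ is the image of $(1,0)$ under~$G^{-1}$, which is $(0,-6)$. This contradicts Lemma~\ref{L:Jump}.
\end{proof}

Adding the rule $x'x'\to0$ creates two critical branchings, whose sides are all zero, and leaves this proof unchanged. For the resulting algebra, Theorem~\ref{T:Main} gives a resolution with two cells in each dimension $n\geq2$.

\subsection{Optimality of the quadratic threshold}

\begin{theorem}
\label{T:Optimal}
Let $\K=\mathbb R$ and $1/3<\theta<1$. There is a finite reduced quadratic $\theta$-convergent presentation~$Y$ of an algebra~$B$, whose reduced monomials form a basis of~$B$, with the following properties. The algebra~$B$ is not Koszul and, for some~$n$, every polygraphic resolution of~$B$ has more $n$-cells than~$Y$ has $n$-chains.
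\end{theorem}

\begin{proof}
For $0\leq\lambda<1$, let $Y(\lambda)$ have the generators $x,y,x',y'$, the $1$-cells
\[
x^2\to-\lambda\,xy,\qquad yx\to-\lambda\,xy,\qquad y^2\to-\lambda\,xy,
\]
and a $1$-cell $u\to0$ for each of the ten monomials~$u$ of length~$2$ other than $x^2$, $yx$, $y^2$, $xy$, $x'y$ and~$xy'$. It is reduced and $\lambda$-contracting. Its reduced monomials of length~$2$ are $xy$, $x'y$ and~$xy'$, and it has none of length~$3$. So~$N$ vanishes in degree~$3$, and $Y(\lambda)$ is $\lambda$-convergent. The algebra $B(\lambda)$ that it presents has Hilbert series $1+4t+3t^2$, and the reduced monomials form a basis of it.

The relations of $Y(\lambda)$ span the orthogonal of those of $X(\lambda,\lambda)$. So the quadratic dual of $B(\lambda)$ is $A(\lambda,\lambda)$. We use two standard facts on a quadratic algebra~$B$ and its dual~$B^!$, see \cite[Chapters~1 and~2]{PP05}. First, $\Tor^B_{d,(d)}(\K,\K)$ has the same dimension as~$B^!_d$. Second, if~$B$ is Koszul, the Hilbert series satisfy $H_{B^!}(t)\,H_B(-t)=1$.

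The $(d-1)$-chains of $Y(\lambda)$ correspond to the monomials of length~$d$ that avoid $xy$, $x'y$ and~$xy'$. These are the reduced monomials of $X(\lambda,\lambda)$; let~$h_d$ be their number. It is enough to find~$\lambda$ with $1/3<\lambda<\theta$, and~$d$, such that
\begin{equation}
\label{E:TooBig}
\dim A(\lambda,\lambda)_d>h_d.
\end{equation}
Indeed, $\Tor_d^{B(\lambda)}(\K,\K)$ then has dimension greater than~$h_d$. By the exactness statement recalled in~\ref{SSS:Recall}, every polygraphic resolution of $B(\lambda)$ has more than~$h_d$ cells of dimension $d-1$. Moreover, $B(0)$ is Koszul by Proposition~\ref{P:Koszul}, it has the same Hilbert series as $B(\lambda)$, and $\dim A(0,0)_d=h_d$. So~\eqref{E:TooBig} prevents $B(\lambda)$ from being Koszul.

Each component of $A(\lambda,\lambda)$ is the cokernel of a matrix whose entries are polynomials in~$\lambda$. For $|\lambda|\leq1/9$, its dimension is the number of its reduced monomials, by Theorem~\ref{T:Basis}. This number is therefore the generic dimension of the component, and it is a lower bound for every~$\lambda$. Since~$V_n$ contains no reduced monomial, \eqref{E:TooBig} holds with $d=n+2$ as soon as $V_n\neq0$.

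For $\mu=\lambda>0$, the matrix~$G$ has trace $1+\lambda$ and determinant $\lambda(1+\lambda)\neq0$. The discriminant of its characteristic polynomial is $(1+\lambda)(1-3\lambda)$. Each~$\xi_n$ is a polynomial in~$\lambda$, with $\xi_1=\xi_2=1$. At $\lambda=1/3$, the eigenvalue~$2/3$ is double, and
\[
\xi_n=\frac{n+1}{2}\Big(\frac23\Big)^{n-1}>0
\qquad\text{for all $n\geq1$.}
\]
At $\lambda=\theta$, the eigenvalues are $\gamma\exp(\pm i\phi)$, with $\gamma>0$ and $0<\phi<\pi/2$. So $\xi_n=C\gamma^n\cos(n\phi+\phi_0)$ for some $C>0$ and some~$\phi_0$, and this is negative for some~$n$. For that~$n$, the polynomial~$\xi_n$ has a root~$\lambda$ with $1/3<\lambda<\theta$. Lemma~\ref{L:Jump} gives $V_n\neq0$ at this root, and $Y=Y(\lambda)$ has the required properties.
\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{Anick85}
D.~J. Anick, \emph{Diophantine equations, Hilbert series, and undecidable spaces}, Ann. of Math. \textbf{122} (1985), 87--112.

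\bibitem{Anick86}
D.~J. Anick, \emph{On the homology of associative algebras}, Trans. Amer. Math. Soc. \textbf{296} (1986), 641--659.

\bibitem{BauesMinian02}
H.-J. Baues and E.~G. Minian, \emph{Crossed extensions of algebras and Hochschild cohomology}, Homology Homotopy Appl. \textbf{4} (2002), no.~2, 63--82.

\bibitem{Bergman78}
G.~M. Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. \textbf{29} (1978), 178--218.

\bibitem{BergmanDicks75}
G.~M. Bergman and W.~Dicks, \emph{On universal derivations}, J. Algebra \textbf{36} (1975), 193--211.

\bibitem{Brown82}
K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics, vol.~87, Springer, 1982.

\bibitem{BrownHiggins81}
R.~Brown and P.~J. Higgins, \emph{The equivalence of $\infty$-groupoids and crossed complexes}, Cahiers Topologie Géom. Différentielle \textbf{22} (1981), 371--386.

\bibitem{ChanMaclagan19}
A.~J. Chan and D.~Maclagan, \emph{Gröbner bases over fields with valuations}, Math. Comp. \textbf{88} (2019), 467--483.

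\bibitem{ChenLiuZhou24}
J.~Chen, Y.~Liu and G.~Zhou, \emph{Algebraic Morse theory via homological perturbation lemma}, arXiv:2404.10165.

\bibitem{Chenavier20}
C.~Chenavier, \emph{Topological rewriting systems applied to standard bases and syntactic algebras}, J. Algebra \textbf{550} (2020), 410--431.

\bibitem{CCM26}
C.~Chenavier, T.~Cluzeau and A.~Musson-Leymarie, \emph{Schreyer resolution of modules over formal power series}, arXiv:2607.06635.

\bibitem{ChouhySolotar15}
S.~Chouhy and A.~Solotar, \emph{Projective resolutions of associative algebras and ambiguities}, J. Algebra \textbf{432} (2015), 22--61.

\bibitem{Cohn06}
P.~M. Cohn, \emph{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

\bibitem{Faggian22}
C.~Faggian, \emph{Probabilistic rewriting and asymptotic behaviour: on termination and unique normal forms}, arXiv:1804.05578.

\bibitem{FGL86}
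R.~Fröberg, T.~Gulliksen and C.~Löfwall, \emph{Flat families of local, artinian algebras with an infinite number of Poincaré series}, Lecture Notes in Math., vol.~1183, Springer, 1986, 170--191.

\bibitem{Grauert72}
H.~Grauert, \emph{Über die Deformation isolierter Singularitäten analytischer Mengen}, Invent. Math. \textbf{15} (1972), 171--198.

\bibitem{GHM}
Y.~Guiraud, E.~Hoffbeck and P.~Malbos, \emph{Convergent presentations and polygraphic resolutions of associative algebras}, Math. Z. \textbf{293} (2019), 113--179; arXiv:1406.0815.

\bibitem{Kobayashi05}
Y.~Kobayashi, \emph{Gröbner bases of associative algebras and the Hochschild cohomology}, Trans. Amer. Math. Soc. \textbf{357} (2005), 1095--1124.

\bibitem{Lewin74}
J.~Lewin, \emph{A matrix representation for associative algebras.~I}, Trans. Amer. Math. Soc. \textbf{188} (1974), 293--308.

\bibitem{LiuMalbos25}
Z.~Liu and P.~Malbos, \emph{Polygraphic resolutions for operated algebras}, arXiv:2502.16304.

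\bibitem{MalbosRen23}
P.~Malbos and I.~Ren, \emph{Shuffle polygraphic resolutions for operads}, J. Lond. Math. Soc. \textbf{107} (2023), 61--122.

\bibitem{PP05}
A.~Polishchuk and L.~Positselski, \emph{Quadratic algebras}, University Lecture Series, vol.~37, Amer. Math. Soc., 2005.

\bibitem{Priddy70}
S.~B. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. \textbf{152} (1970), 39--60.

\bibitem{Skoldberg06}
E.~Sköldberg, \emph{Morse theory from an algebraic viewpoint}, Trans. Amer. Math. Soc. \textbf{358} (2006), 115--129.

\bibitem{Whitehead49}
J.~H.~C. Whitehead, \emph{Combinatorial homotopy.~II}, Bull. Amer. Math. Soc. \textbf{55} (1949), 453--496.

\end{thebibliography}
\end{small}

\end{document}
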